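# Fast Rates Carry Over from Bandits to Bandits with Knapsacks at Almost Every Budget

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under a gap or margin condition, stochastic bandit algorithms beat the worst-case rate $\sqrt T$. For Bandits with Knapsacks, such guarantees have been obtained one model at a time, mostly by solving linear programs under nondegeneracy assumptions. We give a general reduction. A simple price update turns any bandit learner into an algorithm for hard budgets, unknown resource consumption, and an unknown context distribution. For every instance and almost every budget vector, the regret is bounded by the quantities that govern the learner's fast rates without budgets, plus $O(\ln^2T)$. Under a gap condition the additive term is $O(1)$, and the same algorithm keeps its worst-case rate. In particular, linear contextual bandits with knapsacks have regret $O(\ln^2T)$ at almost every budget whenever the contexts have a bounded density.

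## 1. Introduction.

### 1.1. Motivation.

In Bandits with Knapsacks (BwK) [4], each action yields a reward and consumes resources, and play stops when a resource runs out. The worst-case theory is modular: one prices the resources, runs an ordinary bandit algorithm on reward minus cost, and adjusts the prices by online learning [3, 15, 26]. This adds a term of order $\sqrt T$ to the regret.

Flajolet and Jaillet [10] asked for the other half of bandit theory, distribution-dependent bounds of order $\ln T$, and proved such bounds for finitely many arms. That half has had no comparable reduction, for two reasons.

First, consumption fluctuates by about $\sqrt T$, and these fluctuations must be cancelled at a much smaller cost. Second, budgets create ties. An optimal solution typically mixes several actions, which are equally good at the optimal prices. At nearby prices they are almost tied, which is the situation where a bandit algorithm only guarantees $\sqrt T$ regret.

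We overcome both obstacles with one price update, analyzed in three cases:

- Case 1, with no assumption on the instance;
- Case 2, where the unconstrained problem at the optimal prices satisfies a margin condition;
- Case 3, where that problem has a gap, which is automatic with finitely many contexts and actions.

Case 2 is the main one. Exact ties are allowed throughout.

### 1.2. Problem statement and contributions.

There is a known horizon $T\ge2$. There are $d$ other resources, with budgets $b(i)T$, where $b\in(0,1)^d$. Put $\beta=\min_ib(i)$.

In round $t$ the decision maker observes a context $x_t$, drawn independently from an unknown distribution, and picks $a_t$ from a finite or countable set. The reward $r_t\in[0,1]$, the consumption $c_t\in[0,1]^d$, and any further feedback are then drawn from an unknown distribution depending only on $(x_t,a_t)$. The means are $r(x,a)$ and $c(x,a)$. Action $0$ yields and consumes nothing.

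Let $\tau^*$ be the first round in which a budget is exceeded, or $T+1$ if there is none. The payoff is $\sum_{t<\tau^*}r_t$. The regret $R_T$ is the expected payoff of the best non-anticipating policy that knows all distributions, minus that of the algorithm.

For prices $\lambda\ge0$, define
$$L_\lambda(x,a)=r(x,a)-\lambda\cdot c(x,a),\qquad \mathrm{gap}_\lambda(x,a)=\sup_{a'}L_\lambda(x,a')-L_\lambda(x,a).$$
The dual of the usual linear relaxation is
$$\phi=\min_{\lambda\ge0}\ \Big\{b\cdot\lambda+\mathbb E\sup_aL_\lambda(x,a)\Big\}.\tag{1}$$
Fix a minimizer $\lambda^*$. Since $b\cdot\lambda^*\le\phi\le1$, we have $\|\lambda^*\|_1\le1/\beta$. Let $\Delta(x)$ be the infimum of the *positive* values of $\mathrm{gap}_{\lambda^*}(x,\cdot)$, with $\inf\emptyset=\infty$.

A *learner* is any procedure that receives $\lambda_t$ and $x_t$, picks $a_t$, and observes the feedback. It need not know about budgets. Its error in round $t$ is
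$$w_t=\mathrm{gap}_{\lambda_t}(x_t,a_t).$$

**Contributions.** Our main result, Theorem 3, holds for every instance and almost every $b$. If $\mathbb P[\Delta(x)\le\epsilon]\le M\epsilon^\alpha$ for all $\epsilon>0$, then, for every learner,
$$R_T\le4\,\mathbb E\sum_tw_t\mathbb 1_{w_t\ge\Delta(x_t)/4}+C\,\mathbb E\sum_tw_t^{1+\alpha}+C\ln^2T.$$
The constant $C$ depends on neither $T$ nor the learner, and the price update uses only $b$ and $T$ as parameters. If the prices were fixed at $\lambda^*$, the first sum would be exactly the learner's regret. Small errors among nearly tied actions appear only in the second sum, raised to a power larger than one.

We derive the following bounds. The second column gives the condition required. The minimizer $\lambda^*$ is unique for almost every $b$.

| Model | Condition | Regret |
|---|---|---|
| Linear, contexts with bounded density | almost every $b$ | $O(\ln^2T)$ |
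| Finite class $\mathcal F$ of bounded eluder dimension | margin $\alpha$, almost every $b$ | $\tilde O(T^{1/(2+\alpha)})$ |
| Finite class $\mathcal F$ of eluder dimension $d_E$ | gap, unique $\lambda^*$ | $O(d_E\ln(\lvert\mathcal F\rvert T))$ |
| $K$ arms with gaps $\Delta_a$ at $\lambda^*$ | unique $\lambda^*$ | $17(1+\lVert\lambda^*\rVert_1)^2\sum_{\Delta_a>0}\frac{\ln T}{\Delta_a}+O(1)$ |

The update has two step-size schedules. The one used in the last two rows also gives $\tilde O(\sqrt T)$ regret at every budget. We do not prove this for the schedule used in the first two rows. Our distribution-dependent constants are not uniform in $b$.

### 1.3. Literature review.

For $K$ arms, the general bound in [10] is polynomial in $K$, with degree equal to the number of resources. Sankararaman and Slivkins [24] treat one resource besides time when a single arm is optimal. Li, Sun and Ye [18] obtain a logarithmic bound, polynomial in $K$ and $d$, when the relaxation has a unique nondegenerate solution. Our $K$-armed bound needs only a unique dual solution, and the conditioning of the linear program does not enter its coefficient of $\ln T$.

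With finitely many contexts, polylogarithmic bounds are known when consumption is known [27, 28], or when reward and consumption are known functions of a random factor [8]. Ma, Xia and Jiang [21] obtain logarithmic regret in a sparse linear model by re-solving, under conditions that include diversity and margin assumptions near the optimal prices. Ben Yahmed [6] uses regression oracles and obtains logarithmic regret for nondegenerate linear programs, but with constraint violation $\tilde O(\sqrt T)$. To our knowledge, no earlier result combines hard budgets and such fast rates with an arbitrary learner or a general function class.

Our interface between prices and learner is that of [15]. When rewards and consumptions are seen before acting, so that $w_t=0$, first-order price updates are known to beat $\sqrt T$ under various conditions [11, 13, 17, 19, 20]. The idea of steering prices by the remaining budget is taken from that literature, and our update is a proportional-integral controller in the spirit of [5].

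We also borrow the attraction of prices to a sharp dual optimum [14], the splitting of a convex function into smooth and nonsmooth directions [16], genericity results from convex analysis [7, 9], and the truncation of errors below the gap [25]. The main new ingredients are the drift inequalities of Lemma 6 and their combination through three potentials, which makes the prices robust to the learner's errors.

**Organization.** Section 2 describes applications and Section 3 the algorithm. Sections 4, 5 and 6 treat Cases 1, 2 and 3. Longer auxiliary proofs are in the Appendix.

**Notations.** The norm $\|\cdot\|$ is Euclidean, $s_+=\max(s,0)$, and ri denotes relative interior. Unmarked sums over $t$ or $m$ run from $1$ to $T$. The expectation $\mathbb E_t$ is conditional on the first $t-1$ rounds. Constants $C$ may change from line to line and never depend on $T$. Constants $C_0$ depend only on $d$ and $\beta$.

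## 2. Applications.

### 2.1. Online advertising.

A platform chooses an ad for each impression, subject to advertisers' budgets. If expected revenue and expected spending are linear in features of the impression and the ad, this is the model of [3]. Corollary 3 applies when the features have a bounded density.

### 2.2. Revenue management.

A seller with limited inventory offers each customer a price from a finite menu. With finitely many customer segments, Section 6 applies.

Suppose instead that one product is sold to a homogeneous segment and another to customers with continuous features. The dual function can then have a kink in one direction and be smooth in the other, on an open set of budgets. Section 5 covers such mixed instances.

## 3. Algorithmic ideas.

### 3.1. Preliminaries.

**Lemma 1.** *Consider any policy, and let it play action $0$ after $\tau^*$. Its expected payoff is at most*
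$$T\phi+1/\beta-\mathbb E\sum_t\mathrm{gap}_{\lambda^*}(x_t,a_t).$$

*Proof.* The expected sum of gaps equals $T(\phi-b\cdot\lambda^*)-\mathbb E\sum_t(r_t-\lambda^*\cdot c_t)$. Now use $\sum_tc_t(i)\le b(i)T+1$ and $\|\lambda^*\|_1\le1/\beta$. ∎

Hence $R_T\le\bar R_T:=T\phi+1/\beta-\mathbb E[\text{payoff}]$, and we bound $\bar R_T$.

We next remove the constraints on the prices by a bookkeeping device. Put
$$\Lambda=\lceil4/\beta\rceil,\qquad Y=[-3,\Lambda+3]^d,\qquad W=\Lambda+6,\qquad\kappa=3\sqrt d.$$
An *extended action* is a pair $e=(a,\sigma)$ with $\sigma\in\{-,0,+\}^d$. Its booked consumption and reward are
$$\tilde c(i)=\begin{cases}2&\sigma(i)=-\\ c(i)&\sigma(i)=0\\ -1&\sigma(i)=+\end{cases}\qquad\quad\tilde r=r-\Lambda\sum_{i:\sigma(i)=+}(c(i)+1).\tag{2}$$
We apply (2) both to means and to realized outcomes. The sign $-$ stands for discarding a resource, and $+$ for buying it at price $\Lambda$. Neither actually happens. Any two booked consumption vectors are within distance $\kappa$.

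For $y\in\mathbb R^d$, let
$$\tilde L_y=\tilde r-y\cdot\tilde c,\qquad f_y(x)=\sup_e\tilde L_y(x,e),\qquad D(y)=b\cdot y+\mathbb Ef_y(x).$$
Let $\lambda$ be the projection of $y$ onto $[0,\Lambda]^d$. Let $\sigma_y(i)$ be $-$ if $y(i)<0$, $+$ if $y(i)>\Lambda$, and $0$ otherwise. Comparing the three options in each coordinate shows that $\sigma_y$ is a best choice of signs for every $a$, and that
$$\tilde L_y(x,(a,\sigma_y))=L_\lambda(x,a)+\sum_i\big[2(-y(i))_++(y(i)-\Lambda)_+\big].\tag{3}$$
So $D$ agrees with the objective of (1) on $[0,\Lambda]^d$, and $D(y)\ge D(\lambda)+\|y-\lambda\|_1$. In particular, the convex function $D$ has minimum $\phi$ and the same minimizers as (1).

**Definition.** The budget $b$ is *regular* if

1. for some $\mu>0$, $D(\lambda^*+u)\ge\phi+\mu\|u\|^2$ whenever $\|u\|\le W\sqrt d$;
2. $0\in\mathrm{ri}\,\partial D(\lambda^*)$.

**Lemma 2.** *For every instance, Lebesgue-almost every $b\in(0,1)^d$ is regular.*

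The proof is in Appendix A. Some budgets must be excluded in any analysis of $\bar R_T$, because the relaxation itself can be loose by order $\sqrt T$ [10, Section 6].

### 3.2. Solution methodology.

Let $\epsilon_0=\beta/(2W)$. A *schedule* is a sequence $h$ with $h(1)=1$ whose increments $h(m+1)-h(m)$ lie in $[0,\epsilon_0]$ and tend to zero. We use two:

- the *square-root schedule*, with increments $\epsilon_0/\sqrt m$, for which $h(m)=\Theta(\sqrt m)$;
- the *near-linear schedule*, with increments $\epsilon_0/\ln(m+2)$, for which $\sum_m1/h(m)=O(\ln^2T)$.

Put $T'=\lceil T/2\rceil$, $H_0=0$, and
$$m_t=\min(t,T+1-t),\qquad H_t=h(m_t),\qquad\eta_t=1/H_t,\qquad\delta_t=|H_t-H_{t-1}|.$$

> **Algorithm: Price-Pacing.** Start with $y_1=0$ and $S_0=0$. In round $t$:
>
> **Step-Learn.** Give the learner the projection $\lambda_t$ of $y_t$ onto $[0,\Lambda]^d$. Play its action $a_t$ and pass it the feedback.
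>
> **Step-Price.** Compute $\tilde c_t$ from $c_t$ by (2), with $e_t=(a_t,\sigma_{y_t})$. Set
> $$S_t=S_{t-1}+\tilde c_t-b,\qquad y_{t+1}=\bar y_t+S_t/H_t,$$
> where $\bar y_t=\sum_{s\le t}\delta_sy_s/H_t$ for $t\le T'$, and $\bar y_t=\bar y_{T'}$ for $t>T'$.

The next price is an average of past prices plus a correction for overspending. The update takes $O(d)$ time. For the analysis, we let the algorithm run through round $T$ even if $\tau^*\le T$.

With $g_t=b-\tilde c_t$, subtracting consecutive updates gives
$$H_t(y_{t+1}-y_t)=-g_t+\mathbb 1_{t>T'}\,\delta_t\,(y_t-\bar y_{T'}).\tag{4}$$

**Lemma 3.** *For all $t\le T$, we have $y_{t+1}\in Y$, $\|y_{t+1}-y_t\|\le\kappa\eta_t$, and $\|S_t\|_\infty\le W+\beta(T-t)/2$.*

*Proof.* Suppose that $y_1,\dots,y_t\in Y$, so that $\bar y_t\in Y$. Each coordinate of the last term in (4) is at most $\epsilon_0W<1/2$ in absolute value. Also $|g_t(i)|\le2$, so $y(i)$ moves by at most $3\eta_t\le3$.

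If $y_t(i)<0$, then $g_t(i)\le-1$ and the move is upward. If $y_t(i)>\Lambda$, then $g_t(i)\ge1$ and the move is downward. Hence $y_{t+1}\in Y$. Finally, $S_t=H_t(y_{t+1}-\bar y_t)$ and $H_t\le1+\epsilon_0(T-t)$. ∎

The next inequality holds on every sample path and for every subspace. The algorithm therefore does not need to know which subspaces the analysis will use.

**Lemma 4.** *Let $p\ge2$, $y^\circ\in Y$, let $\Pi$ be an orthogonal projection, and put $q_t=\Pi(y_t-y^\circ)$. For every $n\le T$,*
$$\sum_{t\le n}\|q_t\|^{p-2}q_t\cdot g_t\le2\sum_{t\le n}\delta_t\|q_t\|^p+C\sum_{t\le n}\eta_t(\|q_t\|+\eta_t)^{p-2},$$
*where $C$ depends only on $p$ and $d$.*

The proof, in Appendix A, tracks the potential $\|q_t\|^p/p$.

For each $\epsilon>0$, the number of rounds with $\delta_t>\epsilon$ is bounded independently of $T$, and $\delta_t\le1$ always. So any uniformly bounded nonnegative sequence $X_t$ satisfies
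$$\sum_t\delta_tX_t\le\epsilon\sum_tX_t+C_\epsilon.\tag{5}$$

Define the loss at the optimal prices by $\ell_t=f_{\lambda^*}(x_t)-\tilde L_{\lambda^*}(x_t,e_t)\ge0$. It accounts for all the regret, including that caused by stopping early.

**Lemma 5.** $\bar R_T\le\mathbb E\sum_t\ell_t+(3W+2)/\beta$.

*Proof.* Let $N$ count the rounds in which some coordinate of $y_t$ exceeds $\Lambda$. If budget $i$ is exceeded at $\tau^*\le T$, Lemma 3 gives
$$b(i)(T-\tau^*)\le S_{\tau^*}(i)+2N\le W+\beta(T-\tau^*)/2+2N.$$
Thus $T-\tau^*\le2W/\beta+\Lambda N$ in all cases. Since $\sum_tr_t\ge\sum_t\tilde r_t+\Lambda N$, the payoff is at least $\sum_t\tilde r_t-2W/\beta-1$.

By the definition of $\ell_t$,
$$T\phi-\mathbb E\sum_t\tilde r_t=\mathbb E\sum_t\ell_t-\lambda^*\cdot\mathbb ES_T.$$
Lemma 3 gives $|\lambda^*\cdot S_T|\le W/\beta$, and the claim follows. ∎

Finally, (3) shows that
$$\tilde L_{y_t}(x_t,e_t)=f_{y_t}(x_t)-w_t.\tag{6}$$
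Put $u_t=y_t-\lambda^*$. Subtracting $\tilde L_{\lambda^*}(x_t,e_t)=f_{\lambda^*}(x_t)-\ell_t$ from (6) and taking expectations yields
$$\mathbb E_t[u_t\cdot g_t]=D(y_t)-\phi+\mathbb E_t[\ell_t-w_t].\tag{7}$$

## 4. Arbitrary instances.

**Specification of the algorithm.** The learner and the schedule are arbitrary.

**Regret analysis.** Sum (7), apply Lemma 4 with $p=2$, $\Pi=I$ and $y^\circ=\lambda^*$, and use Lemma 5. We get
$$\bar R_T\le\mathbb E\sum_tw_t+\mathbb E\sum_t\big[2\delta_t\|u_t\|^2-(D(y_t)-\phi)\big]+C_0\sum_m\frac1{h(m)}.\tag{8}$$

**Theorem 1.** *With the square-root schedule, $\bar R_T\le\mathbb E\sum_tw_t+C_0\sqrt T$ for every instance and budget.*

*Proof.* In (8), use $D\ge\phi$, $\|u_t\|^2\le dW^2$ and $\sum_t\delta_t\le2h(T)$. ∎

This is the familiar worst-case reduction. At regular budgets the additive term can be far smaller.

**Theorem 2.** *If $b$ is regular, the near-linear schedule gives $\bar R_T\le\mathbb E\sum_tw_t+C\ln^2T$.*

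*Proof.* In (8), use $D(y_t)-\phi\ge\mu\|u_t\|^2$ and (5). ∎

Theorem 2 also shows that the unconstrained problem at $\lambda^*$ cannot be avoided.

**Corollary 1.** *If $b$ is regular, every algorithm satisfies $R_T\ge\mathbb E\sum_t\mathrm{gap}_{\lambda^*}(x_t,a_t)-C\ln^2T$, with the convention of Lemma 1.*

*Proof.* Apply Theorem 2 to a learner that knows the means and has $w_t\le1/T$. The optimal expected payoff is therefore at least $T\phi-C\ln^2T$. Now use Lemma 1. ∎

Theorem 2 charges every error in full, including errors among nearly tied actions. The next section reduces that charge.

## 5. Instances with a margin.

**Assumption 1.** There are $\alpha,M>0$ such that $\mathbb P[\Delta(x)\le\epsilon]\le M\epsilon^\alpha$ for all $\epsilon>0$.

This is the margin condition of contextual bandits (see, e.g., [12]), imposed only at $\lambda^*$ and weakened to allow ties.

**Specification of the algorithm.** Theorem 3 holds for any learner and schedule. The applications use the near-linear schedule.

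**Regret analysis.** Let $\zeta$ be the minimum of $1$ and the positive coordinates of $\lambda^*$. Put
$$\tilde\Delta(x)=\min(\Delta(x),\zeta),\qquad F(\epsilon)=\mathbb P[\tilde\Delta(x)\le\epsilon]\le(M+\zeta^{-\alpha})\epsilon^\alpha.$$
The loss $\ell(x,e)=f_{\lambda^*}(x)-\tilde L_{\lambda^*}(x,e)$ of $e=(a,\sigma)$ equals
$$\mathrm{gap}_{\lambda^*}(x,a)+\sum_{\sigma(i)=-}\lambda^*(i)(2-c(i))+\sum_{\sigma(i)=+}(\Lambda-\lambda^*(i))(1+c(i)),\tag{9}$$
where $c=c(x,a)$. It is thus either zero or at least $\tilde\Delta(x)$. Almost surely $\tilde\Delta(x)>0$, so the set $\mathcal E(x)$ of extended actions with zero loss is nonempty. It follows that
$$f_{\lambda^*+u}(x)=f_{\lambda^*}(x)+\sup_{e\in\mathcal E(x)}\big(-u\cdot\tilde c(x,e)\big)\qquad\text{if }\kappa\|u\|\le\tilde\Delta(x).\tag{10}$$
By dominated convergence, the directional derivative of $D$ at $\lambda^*$ is
$$D'(u)=b\cdot u+\mathbb E\sup_{e\in\mathcal E(x)}\big(-u\cdot\tilde c(x,e)\big).\tag{11}$$

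Assume that $b$ is regular. Let $V$ be the linear span of $\partial D(\lambda^*)$ and let $U=V^\perp$. Since $D'$ is the support function of $\partial D(\lambda^*)$, it vanishes on $U$. By condition 2, there is $\gamma>0$ with $D'(z)\ge\gamma\|z\|$ on $V$.

For $v\in U$ we have $D'(v)=D'(-v)=0$. By (11), $v\cdot\tilde c(x,\cdot)$ is then almost surely constant on $\mathcal E(x)$, and its value $\chi_v(x)$ has mean $v\cdot b$. In words, price changes in $U$ do not break ties.

Write $u_t=v_t+z_t$ with $v_t\in U$ and $z_t\in V$.

**Lemma 6.** *Under Assumption 1, at a regular budget,*
$$\mathbb E_t[z_t\cdot g_t]\ge\gamma\|z_t\|-\mathbb E_tw_t-\kappa\|z_t\|F(\kappa\|v_t\|),\tag{12}$$
$$\mathbb E_t[v_t\cdot g_t]\ge\tfrac12\mathbb E_t\ell_t+\tfrac\mu4\|v_t\|^2-2\,\mathbb E_t\big[w_t\mathbb 1_{w_t\ge\tilde\Delta(x_t)/4}\big]-2\kappa\|z_t\|F(4\kappa\|z_t\|).\tag{13}$$

*Proof.* Condition on the past, which fixes $v=v_t$ and $z=z_t$. Fix the context and omit it from the notation.

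For (12), suppose first that $\tilde\Delta>\kappa\|v\|$. By (10), every $e\in\mathcal E$ still maximizes $\tilde L_{\lambda^*+v}$. Since $\tilde L_{y_t}=\tilde L_{\lambda^*+v}-z\cdot\tilde c$, equation (6) gives
$$-z\cdot\tilde c(e_t)\ge\sup_{e\in\mathcal E}\big(-z\cdot\tilde c(e)\big)-w_t.$$
For any context, the same inequality holds with $\kappa\|z\|$ in place of $w_t$. Add $b\cdot z$, take expectations, and use (11).

For (13), define
$$s(e)=\chi_v-v\cdot\tilde c(e),\qquad G(\theta)=\sup_e\,[\theta s(e)-\ell(e)]=f_{\lambda^*+\theta v}-f_{\lambda^*}+\theta\chi_v.$$
We have $s=0$ on $\mathcal E$ and $0\le2G(1/2)\le G(1)$. Moreover,
$$\mathbb E_t\,s(e_t)=\mathbb E_t[v\cdot g_t],\qquad\mathbb E_t\,G(1/2)=D(\lambda^*+v/2)-\phi\ge\mu\|v\|^2/4.$$
Put $\omega=w_t+\kappa\|z\|$. By (6), $e_t$ is within $\omega$ of maximizing $\tilde L_{\lambda^*+v}$, that is,
$$s(e_t)\ge\ell_t+G(1)-\omega.\tag{14}$$
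We claim that
$$s(e_t)\ge\ell_t/2+G(1/2)-\omega\mathbb 1_{\omega\ge\tilde\Delta/2}.\tag{15}$$
There are three cases.

- If $\omega\ge\tilde\Delta/2$, then (15) follows directly from (14).
- If $\omega<\tilde\Delta/2$ and $\ell_t>0$, then $\ell_t\ge\tilde\Delta>2\omega$, and (14) again suffices.
- If $\omega<\tilde\Delta/2$ and $\ell_t=0$, then $s(e_t)=0$, so $G(1)\le\omega$ by (14). Every $e\notin\mathcal E$ therefore has $s(e)/2-\ell(e)\le(\omega-\ell(e))/2<0$. Hence $G(1/2)=0$, and both sides of (15) vanish.

Finally, considering the larger of the two terms of $\omega$ gives
$$\omega\mathbb 1_{\omega\ge\tilde\Delta/2}\le2w_t\mathbb 1_{w_t\ge\tilde\Delta/4}+2\kappa\|z\|\mathbb 1_{\tilde\Delta\le4\kappa\|z\|}.$$
Taking expectations in (15) proves (13). ∎

**Theorem 3.** *Suppose that $b$ is regular and Assumption 1 holds. For every learner,*
$$\bar R_T\le4\,\mathbb E\sum_tw_t\mathbb 1_{w_t\ge\Delta(x_t)/4}+C\,\mathbb E\sum_tw_t^{1+\alpha}+C\sum_m\frac1{h(m)}.$$
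*If $U=\{0\}$, the last sum can be replaced by $\sum_mh(m)^{-1-\alpha}$. The constant $C$ depends only on $d,\beta,\alpha,M,\mu,\gamma,\zeta$ and the schedule.*

*Proof.* Let $Q=\mathbb E\sum_t(w_t^{1+\alpha}+\eta_t^{1+\alpha})$, so that $Q\ge1$. We apply Lemma 4 three times with $y^\circ=\lambda^*$. We also use Young's inequality in the form
$$X^\alpha s\le\epsilon X^{1+\alpha}+C_\epsilon s^{1+\alpha}\qquad(X,s\ge0).\tag{16}$$

*Step 1: prices are rarely far from $\lambda^*$.* Multiply (7) by $\|u_t\|^{2\alpha}$, drop $\ell_t$, and use condition 1. Lemma 4 with $\Pi=I$ and $p=2+2\alpha$ gives
$$\mu\,\mathbb E\sum_t\|u_t\|^{2+2\alpha}\le2\,\mathbb E\sum_t\delta_t\|u_t\|^{2+2\alpha}+C\,\mathbb E\sum_t\|u_t\|^{2\alpha}(w_t+\eta_t)+CQ.$$
By (5), and by (16) with $X=\|u_t\|^2$,
$$\mathbb E\sum_t\|u_t\|^{2+2\alpha}\le CQ.\tag{17}$$

*Step 2: the component that breaks ties is smaller still.* Choose $v_0>0$ with $\kappa(M+\zeta^{-\alpha})(\kappa v_0)^\alpha\le\gamma/2$. Separating the cases $\|v_t\|\le v_0$ and $\|v_t\|>v_0$ gives
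$$\kappa\|z_t\|^{1+\alpha}F(\kappa\|v_t\|)\le\tfrac\gamma2\|z_t\|^{1+\alpha}+\kappa v_0^{-1-\alpha}\|u_t\|^{2+2\alpha}.$$
Multiply (12) by $\|z_t\|^\alpha$. Apply Lemma 4 with the projection onto $V$ and $p=2+\alpha$, and use (17):
$$\tfrac\gamma2\,\mathbb E\sum_t\|z_t\|^{1+\alpha}\le2\,\mathbb E\sum_t\delta_t\|z_t\|^{2+\alpha}+C\,\mathbb E\sum_t\|z_t\|^\alpha(w_t+\eta_t)+CQ.$$
Since $z_t$ is bounded, (5) and (16) yield
$$\mathbb E\sum_t\|z_t\|^{1+\alpha}\le CQ.\tag{18}$$

*Step 3: the loss.* The last term of (13) is at most $C\|z_t\|^{1+\alpha}$ in absolute value. Summing (13) and using (18),
$$\mathbb E\sum_t\ell_t\le4\,\mathbb E\sum_tw_t\mathbb 1_{w_t\ge\tilde\Delta(x_t)/4}+CQ+2\,\mathbb E\sum_t\Big[v_t\cdot g_t-\tfrac\mu4\|v_t\|^2\Big].$$
The last sum vanishes if $U=\{0\}$. Otherwise it is at most $C\sum_t\eta_t$, by (5) and Lemma 4 with the projection onto $U$ and $p=2$.

To conclude, note that $\eta_t\le1$ and
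$$w\mathbb 1_{w\ge\tilde\Delta/4}\le w\mathbb 1_{w\ge\Delta/4}+(4/\zeta)^\alpha w^{1+\alpha},$$
and apply Lemma 5. ∎

**Applications.** For $\Gamma\ge1$, call a learner *$\Gamma$-accurate* if $\mathbb E\,|\{t:w_t>\epsilon\}|\le\Gamma/\epsilon^2$ for all $\epsilon>0$. Integrating this tail bound and using $w_t\le1+d\Lambda$ gives
$$\mathbb E\sum_tw_t\le2\sqrt{\Gamma T},\qquad\mathbb E\sum_tw_t\mathbb 1_{w_t>\epsilon}\le\frac{2\Gamma}\epsilon,\qquad\mathbb E\sum_tw_t^3\le C_0\Gamma.\tag{19}$$

Standard optimistic learners are accurate for any sequence of prices. Such a learner keeps confidence intervals for the $d+1$ mean outcomes and maximizes the resulting upper bound on $L_{\lambda_t}$. When the intervals are valid, $w_t$ is at most $1+\|\lambda_t\|_1$ times their largest width at $(x_t,a_t)$.

For example, suppose that there are finitely many actions and that the $d+1$ mean functions belong to a known finite class $\mathcal F$ of $[0,1]$-valued functions. Use least-squares confidence sets of squared radius $\rho=8\ln(|\mathcal F|T)$. By [23, Propositions 2 and 3], each is valid at all times with probability at least $1-2/T$, and its width at the played point exceeds $\epsilon$ at most $(4\rho/\epsilon^2+1)\dim_E(\mathcal F,\epsilon)$ times. Here $\dim_E$ is the eluder dimension. So we may take $\Gamma=C_0d_E\ln(|\mathcal F|T)$, where $d_E=\max(1,\dim_E(\mathcal F,1/T))$.

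**Corollary 2.** *Under the assumptions of Theorem 3, a $\Gamma$-accurate learner with the near-linear schedule has*
$$R_T\le C\big(\Gamma^{\frac{1+\alpha}{2+\alpha}}T^{\frac1{2+\alpha}}+\ln^2T\big).$$

*Proof.* Split the rounds according to whether $w_t\le\epsilon$. By Assumption 1 and (19), both expectations in Theorem 3 are at most $C(T\epsilon^{1+\alpha}+\Gamma/\epsilon)$. Take $\epsilon=(\Gamma/T)^{1/(2+\alpha)}$. ∎

In the *linear model* [3], a context consists of vectors $x(1),\dots,x(K)$ in the unit ball of $\mathbb R^k$, and $x(0)=0$. The mean reward is $\theta_0\cdot x(a)$ and the mean consumption of resource $i$ is $\theta_i\cdot x(a)$. All the $\theta_i$ are unknown, with norms at most a known $\Theta$.

**Corollary 3.** *In the linear model, suppose that the context has a bounded density on $\mathbb R^{kK}$. Price-Pacing with LinUCB and the near-linear schedule has $R_T=O(\ln^2T)$, for all parameters and almost every $b$.*

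*Sketch of proof.* Assumption 1 holds automatically with $\alpha=1$. The prices force a constant fraction of non-null actions, so $w_t\le C\sqrt{\ln T/t}$ with high probability. Appendix B specifies the learner and gives the full proof.

## 6. Instances with a gap.

**Assumption 2.** The minimizer $\lambda^*$ is unique, and $\Delta(x)\ge\Delta$ almost surely for some $\Delta>0$.

With finitely many contexts and actions, the second condition always holds, and the first holds for almost every $b$. The primal solution need not be unique.

**Specification of the algorithm.** We use the square-root schedule, so Theorem 1 remains in force.

**Regret analysis.** By (10) and (11), $D(\lambda^*+u)=\phi+D'(u)$ for small $u$. Uniqueness forces $D'(u)>0$ for $u\ne0$. By compactness and convexity, there is $\gamma>0$ with
$$D(\lambda^*+u)\ge\phi+\gamma\|u\|\qquad\text{for all }u.\tag{20}$$
Thus $b$ is regular and $U=\{0\}$.

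**Corollary 4.** *With a $\Gamma$-accurate learner, $R_T\le C_0\sqrt{\Gamma T}$ on every instance, and $R_T\le C\Gamma$ under Assumption 2. Here $C$ depends only on $d,\beta,\gamma,\zeta$ and $\Delta$.*

*Proof.* The first bound follows from Theorem 1 and (19). For the second, apply Theorem 3 with $\alpha=2$ and $M=\Delta^{-2}$, and use (19) and $\sum_{m\ge1}h(m)^{-3}<\infty$. ∎

The multiplicative constant can essentially be removed if the learner's errors do not accumulate in the first and last rounds, where prices move fastest. Let
$$N(m,\theta)=|\{t:m_t\le m,\ w_t>\theta\}|.$$
Call the learner *steady* if $\sup_T\sum_{m\ge1}\mathbb P[N(m,\theta)\ge\epsilon\sqrt m]<\infty$ for all $\theta,\epsilon>0$. Constants below may depend on these suprema.

**Lemma 7.** *Under Assumption 2 and with a steady learner, $\sum_t\mathbb P[\|u_t\|>\varrho]\le C_\varrho$ for every $\varrho>0$.*

*Sketch of proof.* By (7) and (20), $\|u_t\|$ drifts downward at a rate of order $\eta_t$, except in rounds with large errors. An excursion needs either of order $\sqrt{m_t}$ such rounds or an exponentially unlikely fluctuation. The full proof is in Appendix C.

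**Theorem 4.** *Under Assumption 2 and with a steady learner,*
$$\bar R_T\le\mathbb E\sum_t\mathrm{gap}_{\lambda^*}(x_t,a_t)+C.$$
*Moreover, for every $\epsilon\in(0,1)$,*
$$\bar R_T\le(1+\epsilon)\,\mathbb E\sum_tw_t\mathbb 1_{w_t\ge\Delta/2}+C_\epsilon.$$

*Proof.* Take $\varrho<\zeta$ with $\sqrt d\,\varrho\le\epsilon\Delta/(1+\epsilon)$. Consider a round with $\|u_t\|\le\varrho$. No coordinate of $y_t$ exceeds $\Lambda$, and $y_t(i)<0$ only if $\lambda^*(i)=0$. By (9), $\ell_t=\mathrm{gap}_{\lambda^*}(x_t,a_t)$.

If this quantity is positive, it is at least $\Delta$. In that case
$$w_t\ge\ell_t-\sqrt d\,\varrho\ge\ell_t/(1+\epsilon)\ge\Delta/2.$$
The other rounds contribute $O(1)$ by Lemma 7. Apply Lemma 5. ∎

**Applications.** Consider $K$ arms and no contexts, as in [10], and write $\Delta_a=\mathrm{gap}_{\lambda^*}(a)$. Let $n_{a,t}$ count the pulls of $a$ before round $t$, and let $\bar r_{a,t}$ and $\bar c_{a,t}$ be the empirical means. The learner maximizes
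$$\bar r_{a,t}-\lambda_t\cdot\bar c_{a,t}+(1+\|\lambda_t\|_1)\sqrt{\ln(n_{a,t}m_t^3)/n_{a,t}}.$$
Unpulled arms have index $+\infty$, and action $0$ has index $0$.

**Corollary 5.** *This algorithm has $R_T\le C_0\sqrt{KT\ln T}$ on every instance. If $\lambda^*$ is unique, it also has*
$$R_T\le17(1+\|\lambda^*\|_1)^2\sum_{a\ge1:\ \Delta_a>0}\frac{\ln T}{\Delta_a}+O(1).$$

The proof is in Appendix C. Thus one algorithm, with no knowledge of the instance, has both kinds of guarantee sought in [10], and its logarithmic bound has one term per arm.

## 7. Concluding remark.

At almost every budget, the learning problem in BwK is the unconstrained problem at the optimal prices. Corollary 1 shows that it must be solved, and Theorems 3 and 4 show that an accurate learner and a simple price update suffice. Under a margin condition, our fast rate and our worst-case rate use different schedules. Whether one price update achieves both for every learner remains open.

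## Appendix A. Proofs for Section 3.

### A.1. Proof of Lemma 2.

We use two published results.

- Alexandrov's theorem: a finite convex function on an open convex set has a second-order Taylor expansion at almost every point (see [22, Chapter 13]).
- For a convex function $\Psi$ on $\mathbb R^d$, the union over $y$ of the relative boundaries of $\partial\Psi(y)$ is Lebesgue null. This is the main theorem of [9], derived there from a theorem of Larman.

Since $\Lambda$ takes countably many values, we may fix it. Then $\Psi(y)=\mathbb Ef_y(x)$ does not depend on $b$, and $D(y)=\Psi(y)+b\cdot y$. As $-b\in\partial\Psi(\lambda^*)$, the second result gives condition 2 for almost every $b$.

For condition 1 we argue as in [7]. By (3), $D$ is coercive, so the conjugate $\Psi^*$ is finite on $(-1,0)^d$, and $\Psi^*(-b)=-\min D$. By Alexandrov's theorem, for almost every $b$ there are $y^*$ and $A,\epsilon>0$ such that
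$$\Psi^*(q-b)\le-\min D+y^*\cdot q+A\|q\|^2\qquad(\|q\|\le\epsilon).$$
Fenchel's inequality then gives $D(y^*+u)\ge\min D+u\cdot q-A\|q\|^2$. Take $q$ in the direction of $u$, with length $\min(\|u\|/(2A),\epsilon)$:
$$D(y^*+u)\ge\min D+\min\big(\|u\|^2/(4A),\ \epsilon\|u\|/2\big).$$
So $y^*$ is the unique minimizer, and condition 1 holds. ∎

### A.2. Proof of Lemma 4.

The function $\Phi(q)=\|q\|^p/p$ has gradient $\|q\|^{p-2}q$, and its Hessian has norm at most $(p-1)\|q\|^{p-2}$. Put $\bar q=\Pi(\bar y_{T'}-y^\circ)$. Taylor's formula, (4) and Lemma 3 give
$$\nabla\Phi(q_t)\cdot g_t\le H_t\big(\Phi(q_t)-\Phi(q_{t+1})\big)+\mathbb 1_{t>T'}\,\delta_t\nabla\Phi(q_t)\cdot(q_t-\bar q)+C\eta_t(\|q_t\|+\eta_t)^{p-2}.$$
The sequence $H_t$ is nondecreasing up to $T'$ and nonincreasing afterwards. By summation by parts, the first terms on the right sum to at most $\sum_{t\le\min(n,T')}\delta_t\|q_t\|^p$.

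The second terms occur only if $n>T'$. We bound them using
$$\nabla\Phi(q_t)\cdot(q_t-\bar q)\le2\|q_t\|^p+\|\bar q\|^p$$
and, by Jensen's inequality,
$$\sum_{t>T'}\delta_t\|\bar q\|^p\le H_{T'}\|\bar q\|^p\le\sum_{t\le T'}\delta_t\|q_t\|^p.$$
Adding these bounds proves the lemma. ∎

## Appendix B. Proofs for Section 5.

### B.1. Proof of Corollary 3.

Let $b$ be regular. We may assume that $T$ is large. We may also assume that $\phi>0$, since otherwise $R_T\le1/\beta$.

*The learner.* Let $A_t=I+\sum_{s<t}x_s(a_s)x_s(a_s)^{\mathsf T}$, let $\hat\theta_{i,t}$ be the corresponding ridge estimates, and put $\rho=\Theta+\sqrt{k\ln(1+T)}$. Write $\|q\|_A=\sqrt{q^{\mathsf T}Aq}$. By [1, Theorem 2], with probability at least $1-(d+1)/T$, we have $\|\hat\theta_{i,t}-\theta_i\|_{A_t}\le\rho$ for all $i$ and $t$.

LinUCB maximizes the estimate of $L_{\lambda_t}(x_t,a)$ plus $(1+\|\lambda_t\|_1)\rho\|x_t(a)\|_{A_t^{-1}}$. On the above event,
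$$w_t\le2(1+d\Lambda)\rho\,\|x_t(a_t)\|_{A_t^{-1}}.\tag{21}$$

*The margin.* Put $\theta=\theta_0-\sum_{i\ge1}\lambda^*(i)\theta_i$. If $\theta=0$, all actions are tied and $\Delta(x)=\infty$. Otherwise, the bounded density gives $\mathbb P[|\theta\cdot(x(a)-x(a'))|\le\epsilon]\le C\epsilon$ for $a\ne a'$. In both cases Assumption 1 holds with $\alpha=1$.

*Non-null actions are frequent.* By (6), the bounded variable $X_t=\tilde r_t+w_t+y_t\cdot g_t$ satisfies $\mathbb E_tX_t=D(y_t)\ge\phi$. By Azuma's inequality, with probability at least $1-1/T$,
$$\sum_{s\le t}X_s\ge t\phi-C\sqrt{t\ln T}\qquad\text{for all }t\le T.$$
For $t\le T'$, Lemma 4 with $y^\circ=0$, $\Pi=I$ and $p=2$ gives
$$\sum_{s\le t}y_s\cdot g_s\le C_0\Big(h(t)+\sum_{m\le t}\frac1{h(m)}\Big)=o(t).$$
By (21), $\tilde r_s+w_s\le C_0\mathbb 1_{a_s\ne0}$. Hence there is a constant $\nu>0$ such that, whenever $C\ln T\le t\le T'$, at least $\nu t$ of the first $t$ actions are non-null.

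*The design matrix grows linearly.* Using the bounded density, choose $\epsilon>0$ such that $\mathbb P[\min_{a\ge1}|q\cdot x(a)|\le2\epsilon]\le\nu/4$ for every unit vector $q$. Apply Hoeffding's inequality to each point of a finite $\epsilon$-net of the sphere. With probability at least $1-1/T$, for every unit $q$ and every $t$ with $C\ln T\le t\le T$, at most $\nu t/2$ rounds $s\le t$ have $\min_{a\ge1}|q\cdot x_s(a)|\le\epsilon$.

It follows that $A_{t+1}\succeq(\nu\epsilon^2t/2)I$ for $C\ln T\le t\le T'$. By monotonicity, $A_t\succeq(\nu\epsilon^2t/4)I$ for $1+C\ln T\le t\le T$.

*Conclusion.* By (21) and the boundedness of $w_t$, outside an event of probability $(d+3)/T$, we have $w_t\le\epsilon_t:=C\sqrt{\ln T/t}$ for all $t$. The two expectations in Theorem 3 are therefore at most
$$\sum_t\epsilon_t\,\mathbb P[\Delta(x)\le4\epsilon_t]+C\qquad\text{and}\qquad\sum_t\epsilon_t^2+C.$$
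Both are $O(\ln^2T)$. ∎

## Appendix C. Proofs for Section 6.

### C.1. Proof of Lemma 7.

Each value of $m_t$ occurs at most twice, so it suffices to consider rounds $t$ for which $m=m_t$ exceeds a large constant. Let $J=\{t-\lfloor m/2\rfloor,\dots,t-1\}$. For $s\in J$ we have $m/2\le m_s\le2m$, so $\eta_s=\Theta(m^{-1/2})$ and $\delta_s=O(m^{-1/2})$.

If $\|u_s\|\ge\varrho/2$, put
$$Z_s=\frac{u_s\cdot g_s+w_s}{\|u_s\|},\qquad\xi_s=\mathbb E_sZ_s-Z_s.$$
Otherwise put $\xi_s=0$. The $\xi_s$ are bounded martingale differences. Whenever $Z_s$ is defined, $\mathbb E_sZ_s\ge\gamma$ by (7) and (20).

Let $\theta=\gamma\varrho/8$. If $\|u_s\|\ge\varrho/2$, then $w_s/\|u_s\|\le\gamma/4+C\mathbb 1_{w_s>\theta}$. Combine (4) with the inequality
$$\|u+q\|\le\|u\|+\frac{u\cdot q}{\|u\|}+\frac{\|q\|^2}{2\|u\|}.$$
The terms of order $\eta_s\delta_s$ and $\eta_s^2$ total at most $\gamma\eta_s/4$ for large $m$. So, for $s\in J$ with $\|u_s\|\ge\varrho/2$,
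$$\|u_{s+1}\|\le\|u_s\|+\eta_s\big(\xi_s-\gamma/2+C\mathbb 1_{w_s>\theta}\big).\tag{22}$$

Suppose that $\|u_t\|>\varrho$. Then $\|u_{t-1}\|\ge\varrho/2$. Let $s_0$ be the smallest element of $J$ such that $\|u_s\|\ge\varrho/2$ for all $s_0\le s<t$, and put $A=\sum_{s=s_0}^{t-1}\eta_s$.

If $s_0>\min J$, then $\|u_{s_0}\|\le3\varrho/4$ by Lemma 3. If $s_0=\min J$, then $A=\Theta(\sqrt m)$, so $\|u_{s_0}\|\le W\sqrt d\le\gamma A/4$. In either case, summing (22) gives
$$\sum_{s=s_0}^{t-1}\eta_s\xi_s+\frac{C\,N(2m,\theta)}{\sqrt m}\ge\frac\varrho4+\frac{\gamma A}4.$$
Thus either $N(2m,\theta)\ge\sqrt m/C$, or the martingale sum is at least $\varrho/8+\gamma A/4$ for some $s_0\in J$.

For fixed $s_0$, we have $(\varrho/8+\gamma A/4)^2\ge\varrho\gamma A/8$ and $\sum_{s=s_0}^{t-1}\eta_s^2\le CA/\sqrt m$. Azuma's inequality and a union bound over $s_0$ give
$$\mathbb P[\|u_t\|>\varrho]\le\mathbb P[N(2m,\theta)\ge\sqrt m/C]+m\,e^{-\sqrt m/C}.$$
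Both terms are summable over $m$, uniformly in $T$. ∎

### C.2. Proof of Corollary 5.

Generate the outcomes of each arm in advance. Let $\Omega_m$ be the event that, for every arm, every outcome coordinate and every $n\ge1$, the average of the first $n$ samples is within $\sqrt{\ln(nm^3)/n}$ of its mean. These events increase with $m$. By Hoeffding's inequality, $\mathbb P[\Omega_m^c]\le4K(d+1)m^{-6}$. The expected number of rounds in which $\Omega_{m_t}$ fails is therefore at most $C_0K$.

On $\Omega_{m_t}$, we have $w_t=0$ if $a_t=0$. If $a_t=a\ge1$ and $n_{a,t}\ge1$, then
$$w_t\le2(1+\|\lambda_t\|_1)\sqrt{\frac{\ln(n_{a,t}m_t^3)}{n_{a,t}}}\le4(1+\|\lambda_t\|_1)\sqrt{\frac{\ln T}{n_{a,t}}}.\tag{23}$$
Summing gives $\mathbb E\sum_tw_t\le C_0(K+\sqrt{KT\ln T})$. Theorem 1 and the trivial bound $R_T\le T$ prove the first claim.

Next we check that the learner is steady. Let $j=\lceil m^{1/4}\rceil$. At most $2j$ rounds have $m_t<j$. On $\Omega_j$, the first inequality in (23) shows that a round with $j\le m_t\le m$ and $w_t>\theta$ has $n_{a_t,t}\le C_\theta\ln(2m)$. So $N(m,\theta)=O(m^{1/4})$ outside an event of probability $O(m^{-3/2})$, uniformly in $T$, as required.

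Now suppose that $\lambda^*$ is unique, so that Assumption 2 holds. Fix a small $\varrho>0$. By Lemma 7, in expectation all but $O(1)$ rounds satisfy both $\Omega_{m_t}$ and $\|u_t\|\le\varrho$. In such a round,
$$w_t\ge\Delta_{a_t}-\sqrt d\,\varrho,\qquad\|\lambda_t\|_1\le\|\lambda^*\|_1+\sqrt d\,\varrho.$$
For $\varrho$ small enough, action $0$ is then played only if its gap is zero. By (23), an arm $a\ge1$ with $\Delta_a>0$ is played only if
$$n_{a,t}\le17(1+\|\lambda^*\|_1)^2\,\frac{\ln T}{\Delta_a^2}.$$
The first inequality of Theorem 4 completes the proof. ∎
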